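\documentclass[10pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hcon}{h_{\mathrm{con}}}
\newcommand{\hres}{h_{\mathrm{res}}}
\newcommand{\Xcon}{X_{\mathrm{con}}}
\newcommand{\Xres}{X_{\mathrm{res}}}
\newcommand{\Xlift}{X_{\mathrm{lift}}}
\newcommand{\Pseq}{P_{\mathrm{seq}}}
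\newcommand{\Pres}{P_{\mathrm{res}}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}

\title[Equilibrium states on arbitrary coded shifts]{Equilibrium States on
Coded Shifts without\\Unique Representation or a Pressure Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be the coded shift generated by an arbitrary set of words, and let
\(\varphi\) be a H\"older potential, or any potential with the Bowen property
on concatenations of generators.  We prove that the sequential pressure of
\(\varphi\) is attained by at most one measure admitting a stationary parsing
into generators.  This measure has full support, satisfies a lower Gibbs
bound, is the limit of weighted periodic orbits, and is weak Bernoulli up to a
finite period.  We assume neither unique representation nor a pressure gap.
In particular, with at most one exception, every ergodic equilibrium state is
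carried by the limits of single generators.  The stationary parsing is
essential: we construct a presentation for which the concatenation set carries
every invariant measure and the measure of maximal entropy is not unique.

The same uniqueness holds for the image of any irreducible countable Markov
shift under a sliding block code to a finite alphabet, whatever its fibers.
We deduce uniqueness and computability of equilibrium states on factors of
coded shifts, and a Borel classification.  We also show that every H\"older
potential on an infinite factor of an \(S\)-gap shift is hyperbolic, answering
a question of Climenhaga and Cyr.
\end{abstract}

\keywords{Coded shifts, equilibrium states, sequential pressure, countable
Markov shifts, weak Bernoulli measures, computable analysis}
\subjclass[2020]{Primary 37D35; Secondary 37B10, 37A35, 03D78}

\maketitle

\section{Introduction}

A coded shift \cite{BH} is obtained by concatenating words from a countable
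list and taking the closure.  The concatenations are the image of a countable
Markov shift, and on a Markov shift a regular potential has at most one
equilibrium state \cite{Gurevich,BS}.  A central problem for coded shifts is
to decide how much of this uniqueness passes to the image.

There are two obstacles.  The closure adds points, which may carry equilibrium
states of their own.  Also, a point may have many decompositions, so that the
coding loses entropy and an equilibrium state of the image need not come from
one of the Markov shift.  Earlier uniqueness theorems assume either that the
decomposition is unique or that long generators have less than full pressure.
We remove both assumptions.  Our first result is a uniqueness theorem for
every generating set.  The second constructs the measure from a count of words
and describes it.  The third shows that, once decompositions are ambiguous,
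giving full mass to the concatenations is too weak a condition to imply
uniqueness.

\subsection{Coded presentations}

Let \(\G\) be a nonempty set of nonempty words over a finite alphabet \(\A\).
Write \(\G^*\) for the set of finite concatenations of these
\emph{generators}, including the empty word, and \(\G^*_n=\G^*\cap\A^n\).  Put
\(p=\gcd\{|g|:g\in\G\}\).  A \emph{parse} of \(x\in\A^{\Z}\) is a set
\(T\subset\Z\), unbounded above and below, such that \(x_{[s,t)}\in\G\)
whenever \(s<t\) are consecutive elements of \(T\).  Let \(\Xcon\) be the set
of points having a parse, and put
\[
 X=X(\G)=\overline{\Xcon},\qquad \Xres=X\setminus\Xcon .
\]
The presentation is \emph{uniquely represented} if no point has two parses.
The \emph{limit set} \(L=L(\G)\subset X\) consists of the points each of whose
finite subwords occurs inside a single generator.

For \(\varphi\in C(X)\) and an invariant probability measure
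\(\mu\in\M_\sigma(X)\), the free energy is
\[
 \F_\varphi(\mu)=h_\mu(\sigma)+\int\varphi\,d\mu .
\]
Its maximum is the pressure \(P_X(\varphi)\), and its maximizers are the
equilibrium states.  As in \cite{BDWY,KSW,Hedges}, call \(\mu\)
\emph{sequential} if \(\mu(\Xcon)=1\) and \emph{residual} if \(\mu(\Xres)=1\).
The suprema of \(\F_\varphi\) over these classes are \(\Pseq(\varphi,\G)\) and
\(\Pres(\varphi,\G)\), with \(\sup\varnothing=-\infty\).  For \(\varphi=0\)
they are denoted by \(\hcon\) and \(\hres\).

We call \(\mu\) \emph{liftable} if it is the first marginal of a
shift-invariant probability measure on pairs \((x,T)\), where \(T\) is a parse
of \(x\).  Liftable measures are sequential.  For a uniquely represented
presentation the two notions agree, since the parse is then a Borel function
of the point \cite[Lemma~3.1]{Hedges}.

Let \(\Lcal(X)\) be the language of \(X\).  For \(w\in\Lcal(X)\) of length
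\(n\), let \(\varphi^+(w)\) and \(\varphi^-(w)\) be the maximum and minimum of
\(S_n\varphi=\sum_{i<n}\varphi\circ\sigma^i\) on the cylinder
\([w]=\{x\in X:x_{[0,n)}=w\}\).  The potential has the \emph{Bowen property}
on a set of words if \(\varphi^+-\varphi^-\) is bounded on that set.  H\"older
potentials have this property on all of \(\Lcal(X)\).

\begin{theorem}[Uniqueness for every presentation]
\label{thm:unique}
Let \(\G\) be any generating set, and let \(\varphi\in C(X)\) have the Bowen
property on \(\G^*\).  At most one liftable measure has free energy
\(\Pseq(\varphi,\G)\).  In particular, at most one ergodic equilibrium state
of \(\varphi\) is not carried by \(L\).
\end{theorem}

To describe this measure, put \(P=\Pseq(\varphi,\G)\) and
\[
 Z_n=\sum_{w\in\G^*_n}e^{\varphi^+(w)} .
\]
Each word is counted once, however many factorizations it has.  We say that
\(\varphi\) is \emph{positively recurrent} for \(\G\) if
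\begin{equation}\label{eq:recurrence}
 \limsup_{N\to\infty}\frac1N\sum_{n=1}^Ne^{-nP}Z_n>0 .
\end{equation}
For a uniquely represented presentation and \(\varphi=0\), the renewal theorem
shows that this is the usual positive recurrence of the loop graph.  Write
\(\Per(w)\) for the invariant probability measure on the orbit of the periodic
point \(w^\infty\).  The weak Bernoulli property is recalled in
Section~\ref{sec:wb}.

\begin{theorem}[Structure under positive recurrence]
\label{thm:structure}
Let \(\varphi\in C(X)\) have the Bowen property on \(\G^*\).  If \(\varphi\)
is positively recurrent, there is exactly one ergodic measure \(\mu_\varphi\)
satisfying, for some \(c>0\),
\begin{equation}\label{eq:gibbs}
 \mu_\varphi([w])\geq c\,e^{\varphi^+(w)-|w|P}\qquad(w\in\G^*).
\end{equation}
It has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is sequential, has free energy \(P\), and has support \(X\).
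\item It is weak Bernoulli up to a period dividing \(p\).  It has positive
entropy unless \(X\) is a single periodic orbit.
\item For every weak-star neighborhood \(U\) of \(\mu_\varphi\),
\[
 e^{-nP}\sum_{w\in\G_n^*,\ \Per(w)\notin U}e^{\varphi^+(w)}\longrightarrow0 .
\]
\end{enumerate}
Conversely, suppose that a liftable measure has free energy \(P\).  Then
\(e^{-nP}Z_n\) is bounded away from zero and infinity along the large
multiples of \(p\), so that \(\varphi\) is positively recurrent, and the
measure is \(\mu_\varphi\).
\end{theorem}

In the last situation, (c) says that
\(Z_n^{-1}\sum_{w\in\G_n^*}e^{\varphi^+(w)}\Per(w)\) converges to
\(\mu_\varphi\) along the multiples of \(p\).

There are two lines of earlier work.  Climenhaga and Thompson
\cite{CT12,CT13} prove uniqueness when the words inside generators have less
than full pressure; see also Pavlov \cite{Pavlov}.  Climenhaga
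\cite{Climenhaga} obtains exponential mixing under this gap and unique
decipherability.  Kucherenko, Schmoll, and Wolf \cite{KSW} use the weaker gap
\(\Pseq>\Pres\), but they require unique representation, which lets them work
on the Markov shift itself.  Every coded shift has an unambiguous presentation
\cite{BPR}.  Changing the presentation changes the concatenation set, however,
and a given measure need not remain sequential.  Our theorems apply to the
presentation as given.  They make no assertion about rates of mixing.

The upper bound on \(Z_n\), and the derivation of a Gibbs bound by inserting a
word between two others, go back to Bowen \cite{Bowen} and are central in
\cite{CT12,CT13}.  There the lower bound on \(Z_n\) comes from specification
or from the gap.  Here it comes from the measure
(Lemma~\ref{lem:blocks}).  We cut a typical orbit at points of its parse.
Recording the cuts costs a bounded amount per block, so blocks of very small
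total weight would force a loss of free energy.  We then use Hopf's argument
to obtain ergodicity, and a theorem of Berbee \cite{Berbee} to obtain the weak
Bernoulli property.

One cannot replace ``liftable'' by ``sequential'' in
Theorem~\ref{thm:unique}, even when there are no residual measures.  In
particular, the uniqueness theorem of \cite{KSW} becomes false if unique
representation is simply deleted from its hypotheses.

\begin{theorem}[Sequential maximizers need not be unique]
\label{thm:counterexample}
There is a generating set for which every invariant measure on \(X\) is
sequential, so that
\[
 \hcon=\htop(X)=\tfrac12\log2,\qquad \hres=-\infty,
\]
and \(X\) has two distinct ergodic measures of maximal entropy.  Each of them
has a nonatomic factor of zero entropy.
\end{theorem}

\subsection{Factors, computability, and consequences}

Unique representation can be destroyed by passing to a factor, whereas
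liftability is preserved.  This gives the following counterpart of the
theorems of Gurevich \cite{Gurevich} and Buzzi and Sarig \cite{BS}.  A
\emph{sliding block code} is a shift-commuting map \(\pi\) for which
\(\pi(x)_0\) depends only on \(x_{[-\rho,\rho]}\), for some fixed \(\rho\).

\begin{theorem}[Images of Markov shifts]
\label{thm:markov}
Let \(\Sigma\) be an irreducible two-sided Markov shift with countably many
states, let \(\pi:\Sigma\to\A^{\Z}\) be a sliding block code, and put
\(Y=\overline{\pi(\Sigma)}\).  Let \(\psi\in C(Y)\) have the Bowen property on
\(\Lcal(Y)\).  At most one measure maximizes \(\F_\psi\) on
\(\pi_*\M_\sigma(\Sigma)\).  If it exists, it is ergodic, has support \(Y\),
and is weak Bernoulli up to a period.
\end{theorem}

The fibers of \(\pi\) may have positive entropy, and \(\Sigma\) may have
infinite entropy.  For factor maps that are only continuous, Boyle and Buzzi
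\cite{BB} showed that the high-entropy part of the image can be very unlike a
Markov shift.

Building on \cite{BDWY,KLW}, Hedges \cite{Hedges} showed that, for a uniquely
represented presentation with \(P_X=\Pseq\), a unique equilibrium state of a
computable potential is computable from two oracles.  The \emph{generator
oracle} enumerates \(\G\), and the \emph{language oracle} enumerates
\(\Lcal(X)\) in order of length.  We use computability in the sense of that
paper.  The next result supplies the uniqueness and extends the computation to
ambiguous presentations and to factors.

\begin{corollary}[Uniqueness and computability on factors]
\label{cor:factors}
Let \(\pi:X(\G)\to Y\) be a factor map onto a subshift, and let
\(\psi\in C(Y)\) have the Bowen property on \(\Lcal(Y)\).  Assume either that
\begin{enumerate}[label=\textup{(\roman*)}]
\item no ergodic equilibrium state of \(\psi\) is carried by \(\pi(L)\), or
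\item \(\G\) is uniquely represented and \(P_Y(\psi)>\Pres(\psi\circ\pi,\G)\).
\end{enumerate}
Then \(\psi\) has a unique equilibrium state.  It has full support and is weak
Bernoulli up to a period.  If \(\psi\) is computable, then this measure and
\(P_Y(\psi)\) are computable from the two oracles for \(X\), the local rule of
\(\pi\), and a name for \(\psi\).
\end{corollary}

For instance, for a uniquely represented presentation, every subshift factor
of entropy greater than \(\hres\) has a unique measure of maximal entropy, and
that measure is computable from the oracles.

For a nonempty set \(S\) of nonnegative integers, the \emph{\(S\)-gap shift}
is generated by \(\{10^s:s\in S\}\).  A potential is \emph{hyperbolic} if its
pressure exceeds the supremum of its integrals against invariant measures.
Climenhaga and Cyr \cite[Remark~1.4]{CC} left open whether all H\"older
potentials on factors of \(S\)-gap shifts are hyperbolic.

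\begin{corollary}[Factors of \(S\)-gap shifts]
\label{cor:gap}
On an infinite subshift factor \(Y\) of an \(S\)-gap shift, every continuous
potential with the Bowen property on \(\Lcal(Y)\) is hyperbolic and has a
unique equilibrium state.
\end{corollary}

Finally, let \(\Xlift(\G)\) be the set of points that are generic for an
ergodic liftable measure.  Two Borel systems are \emph{almost Borel
isomorphic} if they become Borel conjugate after the removal of invariant sets
that are null for all nonatomic ergodic measures.

\begin{corollary}[Borel classification]
\label{cor:borel}
Among generating sets with \(p=1\) and \(\hcon>0\), the system
\((\Xlift(\G),\sigma)\) is classified up to almost Borel isomorphism by the
number \(\hcon\) and by whether a liftable measure has that entropy.
\end{corollary}

Section~\ref{sec:prelim} sets up parses and weights.  Section~\ref{sec:main}
proves Theorems~\ref{thm:unique}--\ref{thm:counterexample}, and
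Section~\ref{sec:consequences} treats factors and the three corollaries.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Parses and symbolic notation}

The set \(\Xcon\) is invariant and analytic, hence measurable for every
completed Borel measure.  Almost every ergodic component of a sequential
measure is sequential.  Likewise, decomposing a lift shows that almost every
ergodic component of a liftable measure is liftable.  Free energy is the
average of the free energies of the ergodic components.

Identify subsets of \(\Z\) with points of \(\{0,1\}^{\Z}\).  Let
\(\widehat X\) be the closure of the set of pairs \((x,T)\) with \(T\) a parse
of \(x\).  It is a subshift which projects onto \(X\).  For
\((x,T)\in\widehat X\), the word between two consecutive elements of \(T\) is
still a generator, although \(T\) may be bounded or empty.

\begin{lemma}[Lifting]
\label{lem:lifting}
An ergodic measure \(\mu\) on \(X\) is liftable if and only if it is the
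projection of an invariant probability measure on \(\widehat X\) giving
positive mass to \(\{0\in T\}\).  This holds whenever \(\mu\) is not carried
by \(L\).
\end{lemma}

\begin{proof}
A lift gives positive mass to \(\{0\in T\}\) by invariance.  Conversely, a
measure as in the statement has an ergodic component that projects to \(\mu\)
and gives positive mass to \(\{0\in T\}\).  For this component \(T\) is almost
surely unbounded in both directions, and is therefore a parse.

If \(\mu\) is not carried by \(L\), there is a word \(u\) with \(\mu([u])>0\)
which occurs in no generator.  Every parse of a point of \([u]\) meets
\([0,|u|)\), and this property passes to \(\widehat X\).  So any invariant
measure on \(\widehat X\) projecting to \(\mu\) gives positive mass to
\(\{0\in T\}\).  Such a measure exists because \(\widehat X\to X\) is a factor
map of compact systems.
\end{proof}

\subsection{Weights}

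Fix \(\varphi\in C(X)\) with \(\varphi^+-\varphi^-\leq V\) on \(\G^*\), and
put \(K=e^V\geq1\).  For an ergodic measure \(\mu\), the
Shannon--McMillan--Breiman and Birkhoff theorems give
\begin{equation}\label{eq:smb}
 \frac1n\Bigl(S_n\varphi(x)-\log\mu([x_{[0,n)}])\Bigr)
 \longrightarrow\F_\varphi(\mu)\qquad\text{almost surely}.
\end{equation}
We need the following elementary formula for the sequential pressure.  For
uniquely represented presentations it is a form of
\cite[Theorem~1.1]{Hedges}.

\begin{lemma}[Counting concatenations]
\label{lem:pressure}
We have
\[
 \Pseq(\varphi,\G)=\sup_{n\geq1}\frac1n\log\sum_{w\in\G_n^*}e^{\varphi^-(w)} .
\]
This value is approached by the free energies of liftable measures, each of
which uses only finitely many generators.
\end{lemma}

\begin{proof}
Call the right side \(P_*\).  Given \(n\) with \(\G_n^*\neq\varnothing\),
choose the blocks \(x_{[kn,(k+1)n)}\) independently from \(\G_n^*\), with law
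\(q(w)\) proportional to \(e^{\varphi^-(w)}\).  Average the resulting measure
over \(n\) consecutive shifts.  Fixing one factorization of each block shows
that the average is liftable and uses finitely many generators.  Its entropy
is \(H(q)/n\), so its free energy is at least
\[
 \frac1n\Bigl(H(q)+\sum_wq(w)\varphi^-(w)\Bigr)
 =\frac1n\log\sum_{w\in\G_n^*}e^{\varphi^-(w)} .
\]

For the reverse inequality, suppose that \(\mu\) is ergodic and sequential
with \(\F_\varphi(\mu)>P_*+\eps\) for some \(\eps>0\).  The points having a
parse that contains \(0\) form a set of positive measure.  By
\eqref{eq:smb}, for almost every such \(x\) there are infinitely many \(n\)
for which \(x_{[0,n)}\) belongs to
\[
 D_n=\bigl\{w\in\G_n^*:\mu([w])\leq e^{\varphi^+(w)-n(P_*+\eps)}\bigr\}.
\]
But the cylinders of the words in \(D_n\) have total measure at most
\(Ke^{-n\eps}\).  This contradicts the Borel--Cantelli lemma.
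\end{proof}

With \(P=\Pseq(\varphi,\G)\), define the \emph{weight} of \(w\in\Lcal(X)\) by
\[
 m(w)=e^{\varphi^+(w)-|w|P}.
\]
The empty word has weight one, and \(m(W)=\sum_{w\in W}m(w)\) for a set of
words \(W\).  We have
\begin{align}
 m(uv)&\leq m(u)m(v)&&(uv\in\Lcal(X)),\label{eq:sub}\\
 m(w_1\cdots w_k)&\geq K^{-k}m(w_1)\cdots m(w_k)
   &&(w_1,\dots,w_k\in\G^*),\label{eq:super}\\
 m(\G_n^*)=e^{-nP}Z_n&\leq K&&(n\geq1).\label{eq:upper}
\end{align}
The first inequality is immediate, the second is the Bowen property, and the
third follows from Lemma~\ref{lem:pressure}.

\subsection{Weak Bernoulli measures}
\label{sec:wb}

For a stationary process with finitely many values and \(k\geq0\), let
\(\beta(k)\in[0,1]\) be the total variation distance between the joint law of
\((x_{(-\infty,0)},x_{[k,\infty)})\) and the product of its marginals.  The
process is \emph{weak Bernoulli} if \(\beta(k)\to0\).  It is then isomorphic
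to a Bernoulli shift \cite{FO}, which is trivial if the entropy is zero.

We say that \(\mu\) is \emph{weak Bernoulli up to the period \(d\)} if there
is a measurable map \(\tau:X\to\Z/d\Z\), with \(\tau\circ\sigma=\tau+1\)
almost surely, such that the blocks \((x_{[kd,(k+1)d)})_{k\in\Z}\) form a weak
Bernoulli process conditionally on each value of \(\tau\).  We use the
following theorem; see \cite[Chapter~4]{Berbee} and
\cite[Section~4]{Bradley}.

\begin{theorem}[Berbee]
\label{thm:berbee}
If \(\mu\) is ergodic and \(\beta(k)<1\) for some \(k\), then \(\mu\) is weak
Bernoulli up to some period \(d\).  The map \(\tau\) agrees almost surely with
a function of \(x_{(-\infty,0)}\), and also with a function of
\(x_{[0,\infty)}\).
\end{theorem}

\section{Positive recurrence and uniqueness}
\label{sec:main}

\subsection{Construction of the measure}

Let \(\nu^-\) and \(\nu^+\) be finite measures on left-infinite and
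right-infinite sequences, and let \(w\) be a word.  We write \(w\nu^+\) for
the image of \(\nu^+\) under \(y\mapsto wy\), and define \(\nu^-w\) similarly.
We write \(\nu^-w\nu^+\) for the image of \(\nu^-\otimes\nu^+\) under
\((y^-,y^+)\mapsto y^-.wy^+\), where the dot precedes coordinate zero.  Total
mass is denoted by \(\|\cdot\|\).

\begin{proposition}[Product lower bound]
\label{prop:product}
Suppose that \(\varphi\) is positively recurrent.  There are nonzero finite
measures \(\nu^\pm\), an ergodic measure \(\mu\in\M_\sigma(X)\), and
\(c_0>0\) such that, for every \(w\in\G^*\),
\begin{gather}
 \mu\geq c_0\,m(w)\,\nu^-w\nu^+,\label{eq:product}\\
 \nu^+\geq K^{-2}m(w)\,w\nu^+,\qquad
 \nu^-\geq K^{-2}m(w)\,\nu^-w.\label{eq:selfsimilar}
\end{gather}
\end{proposition}

\begin{proof}
Define
\[
 \nu_n^+=\frac1n\sum_{\substack{v\in\G^*\\1\leq|v|\leq n}}m(v)\,\delta_{vvv\cdots},
 \qquad
 \lambda_n=\frac1{n^2}\sum_{\substack{z\in\G^*\\1\leq|z|\leq3n}}m(z)
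            \sum_{i=0}^{|z|-1}\delta_{\sigma^iz^\infty},
\]
and define \(\nu_n^-\) using the left-infinite sequences \(\cdots vvv\).  The
measure \(\lambda_n\) is invariant and carried by \(X\).  By \eqref{eq:upper},
\(\|\nu_n^\pm\|\leq K\) and \(\|\lambda_n\|\leq9K\).  By
\eqref{eq:recurrence}, there is a subsequence along which
\(\nu_n^\pm\to\nu^\pm\neq0\) and \(\lambda_n\to\lambda\).

Fix \(w\in\G^*\), and let \(f\geq0\) depend only on the coordinates
\([-k,k]\).  Let \(n\geq|w|\), and let \(v,v'\in\G^*\) have lengths in
\((k,n]\).  Consider the term of \(\lambda_n\) indexed by
\((z,i)=(vwv',|v|)\).  Different pairs \((v,v')\) give different terms, so
\eqref{eq:super} yields
\[
 \int f\,d\lambda_n\geq K^{-3}m(w)\,\frac1{n^2}
 \sum_{v,v'}m(v)m(v')\,f(\cdots vv.wv'v'\cdots).
\]
The words of length at most \(k\) contribute at most \(kK/n\) to the mass of
\(\nu_n^\pm\).  Passing to the limit gives
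\begin{equation}\label{eq:lambda}
 \lambda\geq K^{-3}m(w)\,\nu^-w\nu^+\qquad(w\in\G^*).
\end{equation}
The injections \(v\mapsto wv\) and \(v\mapsto vw\) give
\eqref{eq:selfsimilar} in the same way.  Here one also discards the words with
\(n-|w|<|v|\leq n\), whose contribution is at most \(|w|K/n\).

It remains to extract an ergodic component.  Let \(e^+(x)\) and \(e^-(x)\) be
the limits of the forward and backward empirical measures of \(x\), when they
exist.  For \(\lambda\)-almost every \(x\) they exist, coincide, and are
ergodic.  Taking \(w\) empty in \eqref{eq:lambda}, the same is true for
\((\nu^-\otimes\nu^+)\)-almost every \(x\).  Now \(e^-\) depends only on the
past and \(e^+\) only on the future.  By Fubini's theorem, both are almost
everywhere equal to one ergodic measure \(\mu\).

The set \(\Omega=\{e^+=\mu\}\) is invariant, and the ergodic theorem gives
\(\lambda|_\Omega=\lambda(\Omega)\mu\).  Inserting a finite word does not
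change \(e^+\), so every measure \(\nu^-w\nu^+\) is carried by \(\Omega\).
Hence \(\lambda(\Omega)>0\), and restricting \eqref{eq:lambda} to \(\Omega\)
proves \eqref{eq:product}.
\end{proof}

The measures \(\nu^\pm\) are weak-star limits, so it is not immediate that
they give any mass to concatenations.  Note that positive recurrence provides
\(\delta>0\) such that
\begin{equation}\label{eq:delta}
 m(\G_n^*)\geq\delta\qquad\text{for infinitely many }n .
\end{equation}

\begin{lemma}[Infinite concatenations]
\label{lem:sequential}
Each of \(\nu^+\) and \(\nu^-\) gives positive mass to the one-sided infinite
concatenations of generators.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat \(\nu=\nu^+\).  In this proof cylinders are
one-sided.  Put \(C=2\|\nu\|/\delta\), and call a nonempty word \(w\in\G^*\)
\emph{light} if \(\nu([w])\leq Cm(w)\).  The words of \(\G_n^*\) that are not
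light have total weight at most \(\delta/2\).  For \(n\) as in
\eqref{eq:delta}, the light words of length \(n\) therefore have weight at
least \(\delta/2\).  By \eqref{eq:selfsimilar}, their cylinders have total
mass at least \(K^{-2}\|\nu\|\delta/2\).  So the set \(B_0\) of sequences with
infinitely many light prefixes has positive measure.

Choose a \(\nu\)-null Borel set \(N\) carrying the singular parts, with
respect to \(\nu\), of the countably many measures \(D\mapsto\nu(wD)\),
\(w\in\G^*\).  Put \(B=B_0\setminus N\).  Then \(\nu(B)>0\), and
\begin{equation}\label{eq:null}
 D\subset B,\quad\nu(D)=0\quad\Longrightarrow\quad\nu(wD)=0
 \qquad(w\in\G^*).
\end{equation}
Let \(B^*\) be the union of the sets \(wB\) over nonempty \(w\in\G^*\).  If
\(w\) is light, then
\[
 \nu(B^*\cap[w])\geq\nu(wB)\geq K^{-2}m(w)\nu(B)
 \geq\frac{\nu(B)}{K^2C}\,\nu([w]).
\]
By martingale convergence, the relative measure of \(B^*\) in \([y_{[0,n)}]\)
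tends to zero for almost every \(y\notin B^*\).  Thus \(D_0=B\setminus B^*\)
is null.  By \eqref{eq:null} and induction, so are the sets
\[
 D_{k+1}=B\cap\bigcup_{w\in\G^*}wD_k .
\]
Hence \(B'=B\setminus\bigcup_kD_k\) has positive measure.  Every \(y\in B'\)
can be written as \(wy'\), with \(w\in\G^*\) nonempty and \(y'\in B\).  The
point \(y'\) lies in no \(D_k\), since otherwise \(y\in D_{k+1}\).  So
\(y'\in B'\), and iteration writes \(y\) as an infinite concatenation.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:structure}]
Let \(\mu\) be given by Proposition~\ref{prop:product}.  Evaluating
\eqref{eq:product} on \([w]\) gives \eqref{eq:gibbs} with
\(c=c_0\|\nu^-\|\|\nu^+\|\).

Let \(\mu'\) be any ergodic measure satisfying \eqref{eq:gibbs} with a
constant \(c'\), and let \(U\) be a neighborhood of \(\mu'\) in
\(\M_\sigma(\A^{\Z})\).  The ergodic theorem gives
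\[
 m\bigl(\{w\in\G_n^*:\Per(w)\notin U\}\bigr)
 \leq\frac1{c'}\,\mu'\bigl(\{x:\Per(x_{[0,n)})\notin U\}\bigr)\longrightarrow0 .
\]
This proves (c).  If two different ergodic measures satisfied
\eqref{eq:gibbs}, we could apply this to disjoint neighborhoods and obtain
\(m(\G_n^*)\to0\), contrary to \eqref{eq:delta}.  Thus \(\mu_\varphi=\mu\) is
unique.

We next prove (a).  Every word of \(\Lcal(X)\) occurs in a word of \(\G^*\),
so \eqref{eq:gibbs} gives full support.  Lemma~\ref{lem:sequential} and
\eqref{eq:product} give \(\mu(\Xcon)>0\).  By ergodicity \(\mu\) is
sequential, and so \(\F_\varphi(\mu)\leq P\).  For \(n\) as in
\eqref{eq:delta}, the words \(w\in\G_n^*\) with
\(\mu([w])\leq(2/\delta)m(w)\) have weight at least \(\delta/2\).  Their
cylinders therefore have measure at least \(c\delta/2\).  It follows that, on
a set of positive measure,
\[
 \mu([x_{[0,n)}])\leq\frac{2K}\delta\,e^{S_n\varphi(x)-nP}
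 \qquad\text{for infinitely many }n .
\]
Now \eqref{eq:smb} gives \(\F_\varphi(\mu)\geq P\).

For (b), let \(\mu^-\) and \(\mu^+\) be the laws of \(x_{(-\infty,0)}\) and
\(x_{[0,\infty)}\).  By \eqref{eq:product}, both \(\mu\) and
\(\mu^-\otimes\mu^+\) dominate a positive multiple of \(\nu^-\otimes\nu^+\).
Hence \(\beta(0)<1\), and Theorem~\ref{thm:berbee} provides \(d\) and
\(\tau\).  Write
\[
 \tau(x)=\tau^-(x_{(-\infty,0)})=\tau^+(x_{[0,\infty)})
 \qquad\mu\text{-almost surely}.
\]
Since \(\nu^-\otimes\nu^+\ll\mu\), there is a constant \(j\) such that
\(\tau^\pm=j\) almost everywhere for \(\nu^\pm\).  For \(g\in\G\) we also have
\(\nu^-g\nu^+\ll\mu\).  At almost every point for this measure,
\(\tau(x)=j=\tau(\sigma^{|g|}x)\).  So \(d\) divides \(|g|\), and hence \(d\)
divides \(p\).  Finally, if \(h_\mu(\sigma)=0\), the conditioned weak
Bernoulli processes are trivial.  Then \(\mu\) is periodic, and its support
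\(X\) is one periodic orbit.
\end{proof}

\subsection{Liftable maximizers are positively recurrent}

Let \(\mu\) be an ergodic liftable measure with \(\F_\varphi(\mu)=P\), and let
\(\widehat\mu\) be a lift.  Choose \(r\geq1\) such that
\[
 \widehat\mu\bigl(T\cap[0,r)\neq\varnothing\bigr)\geq\tfrac{15}{16}.
\]
For \(n>r\) and \(k\geq0\), let \(t_k\) be the least element of
\(T\cap[kn,kn+r)\).  If this set is empty, \(t_k\) is undefined.  The point of
the next lemma is that its constant is independent of \(n\) and \(W\).

\begin{lemma}[Likely blocks have definite weight]
\label{lem:blocks}
Let \(n>r\), and let \(W\subset\G^*\) satisfy
\[
 \widehat\mu\bigl(t_0,t_1\text{ are defined and }x_{[t_0,t_1)}\in W\bigr)
 \geq\tfrac12 .
\]
Then
\[
 \max_{|j-n|<r}m(W\cap\A^j)\geq c_1:=K\bigl(2(r+1)K\bigr)^{-4}.
\]
\end{lemma}

\begin{proof}
Denote the maximum by \(\gamma\); by \eqref{eq:upper}, \(\gamma\leq K\).  Call
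\(k\) \emph{good} if \(t_k\) and \(t_{k+1}\) are defined and
\(x_{[t_k,t_{k+1})}\in W\).  By invariance, each \(k\) is good with
probability at least \(1/2\).  For every \(N\), Markov's inequality shows
that, with probability at least \(1/3\), at least \(N/4\) of the indices
\(0,\dots,N-1\) are good.  Let \(E_N\) be the event that this happens and that
\(t_0\) and \(t_N\) are defined.  Then
\(\widehat\mu(E_N)\geq1/3-1/8>1/5\).  Put
\[
 \mathcal U_N=\{x_{[0,Nn+r)}:(x,T)\in E_N\}.
\]
We estimate the weight of this set of words in two ways.

The cylinders of the words in \(\mathcal U_N\) have total \(\mu\)-measure
greater than \(1/5\).  Fix \(\eps>0\).  Since \(\F_\varphi(\mu)=P\),
\eqref{eq:smb} shows that, for large \(N\), the words \(w\) of length \(Nn+r\)
with \(m(w)<e^{-\eps N}\mu([w])\) have total measure less than \(1/10\).
Therefore
\begin{equation}\label{eq:lowerU}
 m(\mathcal U_N)\geq\tfrac1{10}e^{-\eps N}\qquad\text{for all large }N .
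\end{equation}

For the upper bound, record the values of \(t_0,\dots,t_N\), including which
are undefined, and the set of good indices.  There are at most
\((r+1)^{N+1}2^N\) records.  A record divides \([0,Nn+r)\) into two end
intervals of length at most \(r\) and at most \(N\) intervals between
consecutive defined cuts.  The words that can fill an end interval have total
weight at most a constant \(C_r\).  Every other interval has both endpoints in
the parse, so it is filled by a word of \(\G^*\) of prescribed length.  These
words have total weight at most \(K\), by \eqref{eq:upper}, however long the
interval is.  For the interval of a good index, the bound improves to
\(\gamma\).  Using \eqref{eq:sub}, we obtain
\[
 m(\mathcal U_N)\leq(r+1)^{N+1}2^N\,C_r^2\,K^N(\gamma/K)^{N/4}.
\]
Compare this with \eqref{eq:lowerU}, take \(N\)-th roots, and let
\(N\to\infty\) and then \(\eps\to0\).  This gives
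\(1\leq2(r+1)K(\gamma/K)^{1/4}\), as required.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:structure}]
First let \(\mu\) be ergodic and liftable, with free energy \(P\).  For a
neighborhood \(U\) of \(\mu\), let \(W_U\) be the set of nonempty
\(w\in\G^*\) with \(\Per(w)\in U\).  Both \(t_0\) and \(t_1\) are defined with
probability at least \(7/8\), and they lie within \(r\) of \(0\) and \(n\).
By the ergodic theorem, \(W_U\) satisfies the hypothesis of
Lemma~\ref{lem:blocks} for all large \(n\).  Thus
\begin{equation}\label{eq:typical}
 \max_{|j-n|<r}m(W_U\cap\A^j)\geq c_1\qquad\text{for all large }n .
\end{equation}
In particular, \(\varphi\) is positively recurrent, so \(\mu_\varphi\) is
defined.  If \(\mu\neq\mu_\varphi\), choose \(U\) disjoint from a neighborhood
of \(\mu_\varphi\).  Then \eqref{eq:typical} contradicts (c).  Hence
\(\mu=\mu_\varphi\).

Choose \(\ell\) such that \(\G^*\) contains a word \(u_i\) of each length
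\(i\geq\ell\) divisible by \(p\).  Let \(n\) be a large multiple of \(p\).
Applying \eqref{eq:typical} at \(n-\ell-r\) gives \(j\) with
\(m(\G_j^*)\geq c_1\) and \(\ell<n-j<\ell+2r\).  This \(j\) is divisible by
\(p\), so \eqref{eq:super} gives
\[
 m(\G_n^*)\geq K^{-2}c_1\,m(u_{n-j}).
\]
Only finitely many words \(u_{n-j}\) occur.  Together with \eqref{eq:upper},
this proves the stated bounds on \(e^{-nP}Z_n\).

Finally, let \(\mu\) be any liftable measure with free energy \(P\).  Almost
all its ergodic components are liftable and have free energy at most \(P\).
So almost all have free energy exactly \(P\), and they equal \(\mu_\varphi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The first assertion is contained in Theorem~\ref{thm:structure}.  By
Lemma~\ref{lem:lifting}, an ergodic equilibrium state not carried by \(L\) is
liftable.  Its free energy is at most \(\Pseq(\varphi,\G)\) and equals
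\(P_X(\varphi)\geq\Pseq(\varphi,\G)\).  So the first assertion applies to it.
\end{proof}

For a uniquely represented presentation, Theorem~\ref{thm:structure} shows
that sequential pressure is attained exactly when \(\varphi\) is positively
recurrent.  For an ambiguous presentation, \(\mu_\varphi\) need not be
liftable.

\begin{example}[Positive recurrence without a stationary parse]
Let \(\G\) consist of all nonempty words over \(\{+1,-1\}\) with nonnegative
sum, and let \(\varphi=0\).  Then \(X\) is the full shift and
\(Z_n\geq2^{n-1}\).  So \(P=\log2\), the potential is positively recurrent,
and \(\mu_0\) is the fair Bernoulli measure.

Suppose that it had a lift \(\widehat\mu\).  The sums between consecutive cuts
are nonnegative, and they have mean zero by Kac's formula.  They therefore
vanish almost surely.  This gives
\[
 \widehat\mu(0\in T,\ n\in T)\leq\mu_0(x_0+\dots+x_{n-1}=0)\longrightarrow0 .
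\]
But by the mean ergodic theorem, the Ces\`aro limit of the left side is at
least \(\widehat\mu(0\in T)^2>0\).
\end{example}

\subsection{Sequential maximizers need not be unique}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
The generators will be words carrying unusually little information.  There
will be few of them, but almost every orbit will contain enough to be parsed.
The fluctuations come from the familiar growth of Birkhoff sums for a
substitution with two expanding eigenvalues.

Let \(Q\subset\{0,1\}^{\Z}\) be the subshift of the primitive substitution
\[
 \theta(0)=0001,\qquad\theta(1)=1110 .
\]
It is minimal and has a unique invariant measure \(\xi\), of zero entropy.
For every \(k\), each point of \(Q\) is a shift of \(\theta^k(s')\) for some
\(s'\in Q\); see \cite{Queffelec} for these facts.  By symmetry,
\(\xi([1])=1/2\).  If \(4^{k-1}<n\leq4^k\), every word of length \(n\) in
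\(Q\) starts in the first half of some \(\theta^k(ab)\) and is contained in
that word.  Hence \(Q\) has at most \(16n\) words of length \(n\).

Let \(\chi(u)\) be the number of ones in \(u\) minus the number of zeros.
Then \(\chi(\theta^k(1))=2^k=-\chi(\theta^k(0))\).  These sums are unbounded
and \(\chi\) has mean zero, so \(Q\) is not periodic and \(\xi\) is nonatomic.
A proper prefix or suffix of \(\theta^k(a)\) is a concatenation of at most
three words \(\theta^j(b)\) for each \(j<k\).  So every prefix or suffix \(u\)
of \(\theta^k(a)\) satisfies \(|\chi(u)|<3\cdot2^k\).

We claim that, for \(\xi\)-almost every \(s\),
\begin{equation}\label{eq:deficit}
 \liminf_{n\to\infty}\frac{\chi(s_{[0,n)})}{\sqrt n}\leq-\frac13,
 \qquad
 \liminf_{n\to\infty}\frac{\chi(s_{[-n,0)})}{\sqrt n}\leq-\frac13 .
\end{equation}
The word \(10000\) occurs in \(\theta(10)\).  By minimality, it occurs in
every point of \(Q\) with gaps bounded by some \(R\).  A suffix \(u\) of
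\(\theta^k(10000)\) that begins inside the initial block \(\theta^k(1)\) has
\(4^k<|u|\leq5\cdot4^k\), and
\[
 \chi(u)<3\cdot2^k-4\cdot2^k=-2^k\leq-\tfrac13\sqrt{|u|}.
\]
In every point of \(Q\), the starting positions of such suffixes have lower
density at least \(1/R\).  By the ergodic theorem, the decreasing events
\[
 \bigl\{s:\chi(s_{[0,n)})\leq-\tfrac13\sqrt n\text{ for some }n>4^k\bigr\}
\]
all have measure at least \(1/R\).  The first lower limit in
\eqref{eq:deficit} is shift invariant, so ergodicity proves the first
inequality.  The second follows in the same way from the word \(00001\).

Let \(Y\subset\{0,1,2\}^{\Z}\) consist of the sequences obtained from points
of \(Q\) by changing some ones to twos.  Let \(Y'\) be a copy of \(Y\) on a
disjoint alphabet.  For a word \(w\) of either subshift, write \(\bar w\) for
the underlying word of \(Q\).  Define
\[
 \G=\Bigl\{w\in\Lcal(Y)\cup\Lcal(Y'):
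      |w|\geq n_0,\ \chi(\bar w)\leq-\tfrac14\sqrt{|w|}\Bigr\}.
\]
A word \(u\) of length \(n\) in \(Q\) underlies \(2^{(n+\chi(u))/2}\) words of
\(Y\).  We may therefore choose \(n_0\) so large that
\[
 \sum_{g\in\G}2^{-|g|/2}\leq\sum_{n\geq n_0}32n\,2^{-\sqrt n/8}\leq1 .
\]
Induction on \(n\), removing a first generator, gives
\(|\G_n^*|\leq2^{n/2}\).  By Lemma~\ref{lem:pressure},
\(\hcon\leq\frac12\log2\).

Every invariant measure on \(Y\) or \(Y'\) projects to \(\xi\).  By
\eqref{eq:deficit}, for almost every point, a generator starts at every
position and a generator ends at every position.  Choosing generators
successively to the right and to the left of the origin produces a parse.  So
all these measures are carried by \(\Xcon\).  Moreover \(L\subset Y\cup Y'\),
so Lemma~\ref{lem:lifting} shows that every other ergodic measure on \(X\) is
liftable.  Thus every invariant measure on \(X\) is sequential, and
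\(\htop(X)=\hcon\).

Now sample a point from \(\xi\) and change each one to a two, independently
with probability \(1/2\).  The resulting measure on \(Y\) is a factor of the
product of \(\xi\) with a Bernoulli measure, so it is ergodic.  Its entropy is
\(\xi([1])\log2=\frac12\log2\).  This measure and its copy on \(Y'\) are
distinct measures of maximal entropy on \(X\), and both factor onto
\((Q,\xi)\).
\end{proof}

\section{Factors, computability, and consequences}
\label{sec:consequences}

\subsection{Images of Markov shifts}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
After passing to a higher block presentation, we may assume that \(\Sigma\) is
the edge shift of a strongly connected countable graph and that \(\pi\) reads
a label on each edge.  For a vertex \(v\), let \(\G_v\) be the set of labels
of nonempty loops at \(v\).  Every finite path extends to such a loop, so
\(X(\G_v)=Y\).

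An ergodic measure on \(\Sigma\) visits some vertex \(v\) with positive
frequency.  The visit times form a stationary parse of the image, so the image
measure is liftable for \(\G_v\).  Conversely, choosing one loop for each
generator shows that every measure liftable for \(\G_v\) belongs to
\(\pi_*\M_\sigma(\Sigma)\).  Lemma~\ref{lem:pressure} and ergodic
decomposition give
\begin{equation}\label{eq:vertices}
 P:=\sup\{\F_\psi(\mu):\mu\in\pi_*\M_\sigma(\Sigma)\}
 =\sup_v\Pseq(\psi,\G_v).
\end{equation}

A maximizer is an average of maximizers that are images of ergodic measures.
It therefore suffices to compare two of these, say \(\mu_1\) and \(\mu_2\),
liftable for \(\G_u\) and \(\G_v\) respectively.  By \eqref{eq:vertices}, both
presentations have sequential pressure \(P\), and so they define the same
weight \(m\).  By Theorem~\ref{thm:structure}, \(\psi\) is positively
recurrent for both, \(\mu_1\) satisfies \eqref{eq:gibbs} on \(\G_u^*\), and
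\(\mu_2\) satisfies it on \(\G_v^*\).

Fix labels \(a\) and \(b\) of paths from \(v\) to \(u\) and from \(u\) to
\(v\).  If \(w\in\G_u^*\), then \(awb\in\G_v^*\).  Invariance and the Bowen
property give
\[
 \mu_2([w])\geq\mu_2([awb])\geq c\,m(awb)\geq c'm(w),
\]
with \(c'>0\) independent of \(w\).  Only one ergodic measure satisfies
\eqref{eq:gibbs} on \(\G_u^*\), so \(\mu_2=\mu_1\).  The remaining assertions
follow from Theorem~\ref{thm:structure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
Let \(\Sigma\) have states \((g,i)\), where \(g\in\G\) and \(0\leq i<|g|\).
Allow the transitions \((g,i)\to(g,i+1)\) and \((g,|g|-1)\to(g',0)\).  This is
an irreducible Markov shift, and its points are the pairs \((x,T)\) with \(T\)
a parse of \(x\).  Composing \((x,T)\mapsto x\) with \(\pi\) gives a sliding
block code with dense image in \(Y\).  The images of the invariant measures on
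\(\Sigma\) are exactly the measures \(\pi_*\mu\) with \(\mu\) liftable.

Equilibrium states of \(\psi\) exist because entropy is upper semicontinuous
on \(Y\).  Each ergodic one is \(\pi_*\mu\) for some ergodic \(\mu\) on \(X\).
Under (i), \(\mu\) is not carried by \(L\), so it is liftable by
Lemma~\ref{lem:lifting}.  Under (ii),
\[
 \F_{\psi\circ\pi}(\mu)\geq\F_\psi(\pi_*\mu)=P_Y(\psi)>\Pres(\psi\circ\pi,\G).
\]
Then \(\mu\) is sequential, and it is liftable by unique representation.  In
both cases Theorem~\ref{thm:markov} gives uniqueness and the stated
properties.  It also follows that the number in \eqref{eq:vertices} is
\(P_Y(\psi)\).

The language oracle and the local rule determine every finite level of
\(\Lcal(Y)\).  Approximating \(\psi\) by locally constant functions, we can
then compute \(\psi^\pm(w)\) for \(w\in\Lcal(Y)\).  The standard formula
\[
 P_Y(\psi)=\inf_{n\geq1}\frac1n\log\sum_{w\in\Lcal(Y),\ |w|=n}e^{\psi^+(w)}
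\]
gives upper bounds converging to the pressure.  From the generator oracle we
can enumerate the finite paths of \(\Sigma\), and hence all the sets
\(\G_v^*\) in the preceding proof.  Equation \eqref{eq:vertices} and
Lemma~\ref{lem:pressure} then give lower bounds converging to the pressure.
So \(P_Y(\psi)\) is computable.

By \cite[Lemma~2.5 and Corollary~2.6]{Hedges}, a unique equilibrium state on a
subshift is computable from a length-ordered enumeration of the language, a
name for the potential, and lower approximations to the pressure.  We have
produced all three.
\end{proof}

\subsection{Factors of \texorpdfstring{\(S\)}{S}-gap shifts}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let \(\pi\) be the factor map and \(\psi\) the potential.  We verify
hypothesis (i) of Corollary~\ref{cor:factors}.  If \(S\) is finite, then \(L\)
is empty.  Otherwise \(L=\{0^\infty\}\), and \(\pi(L)\) is a fixed point
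\(a^\infty\).  Subtract a constant so that \(\psi(a^\infty)=0\).  We must show
that \(P_Y(\psi)>0\).

Since \(S\) is infinite, the shifts of the points \(0^\infty.u0^\infty\), with
\(u\in\G^*1\), form a dense subset of \(X\).  As \(Y\) is infinite, one of
these points has image different from \(a^\infty\).  That image is a shift of
\(a^\infty.ba^\infty\), where the word \(b\) begins and ends with symbols
other than \(a\).

For sufficiently large \(s_i\in S\), the map \(\pi\) sends the concatenation
of the words \(u0^{s_i}\) to a shift of the concatenation of the words
\(ba^{s_i+|u|-|b|}\).  When all these exponents exceed \(|b|\), the long runs
of \(a\) determine the decomposition.  Fix \(k\) such values in \(S\) and
choose the \(s_i\) independently and uniformly among them.  Let \(\mu\) be the
resulting stationary measure on \(Y\), and let \(R\) be the mean block length.
Abramov's formula gives \(h_\mu(\sigma)=(\log k)/R\).

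Let \(V\) bound \(\psi^+-\psi^-\) on \(\Lcal(Y)\).  Comparison with
\(a^\infty\) shows that the sum of \(\psi\) over each block is at least
\(-|b|\|\psi\|_\infty-V\).  Hence
\[
 \F_\psi(\mu)\geq\frac{\log k-|b|\|\psi\|_\infty-V}{R},
\]
which is positive for large \(k\).

Corollary~\ref{cor:factors} now gives a unique equilibrium state, which is
fully supported and weak Bernoulli up to a period.  Since \(Y\) is infinite,
its entropy is positive.  If \(\psi\) were not hyperbolic, a measure
maximizing \(\int\psi\,d\mu\) would be an equilibrium state of zero entropy.
\end{proof}

\subsection{Borel classification}

We use the following consequence of Hochman's universality theorem
\cite{Hochman}; see also \cite{BB}.  Suppose that two Borel systems each
contain, up to sets null for all invariant probability measures, mixing shifts
of finite type with entropies tending to \(h>0\).  Then their parts carrying
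the ergodic measures of entropy less than \(h\) are almost Borel isomorphic.

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
For each \(k\), the invariant measures on \(\widehat X\) with
\(\widehat\mu(0\in T)\geq1/k\) project to a compact set.  By
Lemma~\ref{lem:lifting}, the ergodic liftable measures therefore form a Borel
set.  So \(\Xlift(\G)\) is Borel, and the ergodic measures it carries are
exactly the ergodic liftable ones.  By Lemma~\ref{lem:pressure}, the supremum
of their entropies is \(h=\hcon\).  This shows that the two stated invariants
are preserved by almost Borel isomorphisms.

Since \(p=1\), every sufficiently large finite set \(\G_0\subset\G\) generates
a mixing sofic shift.  Its ergodic measures are liftable because
\(L(\G_0)=\varnothing\).  By Lemma~\ref{lem:pressure}, the entropies of these
shifts tend to \(h\).  Each contains mixing shifts of finite type of entropy
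arbitrarily close to its own \cite{Marcus}.  Hochman's theorem thus shows that
the part of \(\Xlift(\G)\) with entropy less than \(h\) is determined by
\(h\).

By Theorems~\ref{thm:unique} and~\ref{thm:structure}, the remaining part
carries either no measure or a single weak Bernoulli measure of entropy \(h\).
Any two such measures are isomorphic \cite{FO}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR}
M.-P. B\'eal, D. Perrin, and A. Restivo,
\emph{Unambiguously coded shifts},
European J. Combin. \textbf{119} (2024), 103812.

\bibitem{Berbee}
H. C. P. Berbee,
\emph{Random walks with stationary increments and renewal theory},
Mathematical Centre Tracts 112, Mathematisch Centrum, Amsterdam, 1979.

\bibitem{BH}
F. Blanchard and G. Hansel,
\emph{Syst\`emes cod\'es},
Theoret. Comput. Sci. \textbf{44} (1986), 17--49.

\bibitem{Bowen}
R. Bowen,
\emph{Some systems with unique equilibrium states},
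Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem{BB}
M. Boyle and J. Buzzi,
\emph{The almost Borel structure of surface diffeomorphisms, Markov shifts and
their factors},
J. Eur. Math. Soc. \textbf{19} (2017), 2739--2782.

\bibitem{Bradley}
R. C. Bradley,
\emph{Basic properties of strong mixing conditions. A survey and some open
questions},
Probab. Surv. \textbf{2} (2005), 107--144.

\bibitem{BDWY}
M. Burr, S. Das, C. Wolf, and Y. Yang,
\emph{Computability of topological pressure on compact shift spaces beyond
finite type},
Nonlinearity \textbf{35} (2022), 4250--4282.

\bibitem{BS}
J. Buzzi and O. Sarig,
\emph{Uniqueness of equilibrium measures for countable Markov shifts and
multidimensional piecewise expanding maps},
Ergodic Theory Dynam. Systems \textbf{23} (2003), 1383--1400.

\bibitem{Climenhaga}
V. Climenhaga,
\emph{Specification and towers in shift spaces},
Comm. Math. Phys. \textbf{364} (2018), 441--504.

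\bibitem{CC}
V. Climenhaga and V. Cyr,
\emph{Positive entropy equilibrium states},
Israel J. Math. \textbf{232} (2019), 899--920; arXiv:1708.02272.

\bibitem{CT12}
V. Climenhaga and D. J. Thompson,
\emph{Intrinsic ergodicity beyond specification: \(\beta\)-shifts, \(S\)-gap
shifts, and their factors},
Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem{CT13}
V. Climenhaga and D. J. Thompson,
\emph{Equilibrium states beyond specification and the Bowen property},
J. Lond. Math. Soc. (2) \textbf{87} (2013), 401--427.

\bibitem{FO}
N. A. Friedman and D. S. Ornstein,
\emph{On isomorphism of weak Bernoulli transformations},
Adv. Math. \textbf{5} (1970), 365--394.

\bibitem{Gurevich}
B. M. Gurevich,
\emph{Shift entropy and Markov measures in the space of paths of a countable
graph},
Dokl. Akad. Nauk SSSR \textbf{192} (1970), 963--965.

\bibitem{Hedges}
C. E. Hedges,
\emph{Finite-core exhaustion and the failure of strict sequential-pressure
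approximation in coded shifts},
arXiv:2609.09406 (2026).

\bibitem{Hochman}
M. Hochman,
\emph{Isomorphism and embedding of Borel systems on full sets},
Acta Appl. Math. \textbf{126} (2013), 187--201.

\bibitem{KLW}
T. Kucherenko, M. L\'opez, and C. Wolf,
\emph{Computability of \(\G\)-Bernoulli measures and measures of maximal
entropy on coded shift spaces},
arXiv:2601.15548 (2026).

\bibitem{KSW}
T. Kucherenko, M. Schmoll, and C. Wolf,
\emph{Ergodic theory on coded shift spaces},
Adv. Math. \textbf{457} (2024), 109913.

\bibitem{Marcus}
B. Marcus,
\emph{Sofic systems and encoding data},
IEEE Trans. Inform. Theory \textbf{31} (1985), 366--377.

\bibitem{Pavlov}
R. Pavlov,
\emph{On entropy and intrinsic ergodicity of coded subshifts},
Proc. Amer. Math. Soc. \textbf{148} (2020), 4717--4731.

\bibitem{Queffelec}
M. Queff\'elec,
\emph{Substitution dynamical systems: spectral analysis},
2nd ed., Lecture Notes in Mathematics 1294, Springer, Berlin, 2010.

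\end{thebibliography}

\end{document}
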